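\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The Law of Addition of Random Matrices\\ from a Rotation by $\pi/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Pastur and Vasilchuk on the limiting eigenvalue counting measure of $A_n+U_n^*B_nU_n$, where $U_n$ is Haar distributed. The functional equations for the limit are derived from one symmetry: a $2\times2$ Schur complement keeps its probability law under the rotation by $\pi/4$. No moment computation, differentiation formula or concentration inequality is needed. The unitary and orthogonal cases are treated together, and no moment condition is imposed on $A_n$ or $B_n$.
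\end{abstract}

\section{Introduction}

This paper is concerned with the spectrum of the sum of two large Hermitian or real symmetric matrices whose eigenbases are in uniformly random relative position. Pastur and Vasilchuk \cite{PV} proved that if the eigenvalue counting measures of the two terms converge, and one of them has bounded first absolute moment, then the counting measure of the sum converges in probability. They characterized the limit by a system of three equations for its Stieltjes transform. Our aim is an elementary proof of this theorem.

The limit is the free additive convolution of the two limiting measures. For bounded matrices the convergence goes back to Voiculescu \cite{Vo91} and Speicher \cite{Sp}, and the system expresses the subordination property found by Voiculescu \cite{Vo93} and Biane \cite{Bi}. The earlier proofs known to us are of two kinds. The first computes mixed moments of the two terms \cite{Vo91,Sp,Co,AGZ}, and then needs the analytic theory of free convolution to reach the equations. The second works with the resolvent $G$. It derives an identity for expectations by differentiating along the group, and closes the identity by showing that normalized traces have small fluctuations. In \cite{PV} this last step takes a system of three coupled variance inequalities. Later treatments use the Poincar\'e inequality or concentration of measure on the group instead \cite{PS,Ka}.

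Our method needs neither the identity nor the fluctuation bound. Let the first term be $\diag(a_1,\dots,a_n)$ and write $G_{ii}=(a_i-w_i)^{-1}$. The equations follow once we know that the numbers $w_i$ are nearly equal to each other. To compare $w_i$ with $w_j$ we look at the $2\times2$ Schur complement associated with the indices $i,j$. For most pairs it is nearly $\diag(w_i,w_j)$, simply because $\sum_{i,j}|G_{ij}|^2=O(n)$. But its law is rotation invariant, and the rotation by $\pi/4$ turns the sum of the off-diagonal entries into the difference of the diagonal ones. Hence $w_i-w_j$ is small.

The closest earlier arguments are those of Kargin \cite{Ka} and of Belinschi, Bercovici, Capitaine and F\'evrier \cite{BBCF}. They show, using differentiation on the group and concentration, that $A_n-(\E G)^{-1}$ is nearly scalar. Our $w_i$ are unaveraged versions of its diagonal entries. Bao, Erd\H os and Schnelli \cite{BES} obtain much sharper estimates of $G_{ii}$, in terms of a random approximate subordination function, from Householder reflections and Gaussian integration by parts. Schur complements and rank truncation are classical tools of the subject (see \cite{Pa,BS}), and our uniqueness argument is the fixed point argument of Belinschi and Bercovici \cite{BB}. What we believe to be new is Lemma \ref{l:key} with its proof, and the resulting route to the theorem.

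Section 2 describes the model and states the theorem. Section 3 derives approximate equations for non-random terms and shows that the exact equations have at most one solution. Section 4 passes to the limit, and Section 5 checks the behavior of the solution at infinity. Section 6 contains comments.

\section{Model and Main Result}

Let $A_n$ and $B_n$ be random Hermitian $n\times n$ matrices, and let $U_n$ and $V_n$ be Haar distributed on $U(n)$. We assume that $U_n$, $V_n$ and the pair $(A_n,B_n)$ are independent, and set
\begin{equation}\label{H}
H_n=H_{1,n}+H_{2,n},\qquad H_{1,n}=V_n^*A_nV_n,\quad H_{2,n}=U_n^*B_nU_n .
\end{equation}
Everything below applies word for word to real symmetric $A_n,B_n$ and to $U_n,V_n$ Haar distributed on $O(n)$. We take $n\ge3$.

The \emph{normalized counting measure} (NCM) of a Hermitian $n\times n$ matrix gives mass $1/n$ to each eigenvalue, counted with multiplicity. We denote the NCMs of $H_n,A_n,B_n$ by $N_n,N_{1,n},N_{2,n}$, and their Stieltjes transforms by $g_n,f_{1,n},f_{2,n}$. We place all matrices on one probability space. Then weak convergence in probability is equivalent to the following: every subsequence contains a further subsequence that converges weakly to the same limit with probability 1.

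Throughout, $\C_+$ is the open upper half-plane and $y=\im z$. We use the following standard facts (see e.g.\ \cite{PS,BS}).

\begin{proposition}\label{p:st}
Let $m$ be a probability measure on $\R$, and let
\[
s(z)=\int\frac{m(d\lambda)}{\lambda-z},\qquad z\in\C\setminus\R ,
\]
be its Stieltjes transform. Then:
\begin{enumerate}
\item[(i)] $s$ is analytic, $s(\bar z)=\overline{s(z)}$, and on $\C_+$ we have $|s(z)|\le1/y$ and $\im s(z)\ge y|s(z)|^2>0$;
\item[(ii)] $zs(z)\to-1$ as $y\to\infty$ in any sector $|\re z|\le cy$;
\item[(iii)] $s$ determines $m$, and if probability measures converge weakly to $m$, their transforms converge to $s$ uniformly on compact subsets of $\C_+$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{t:main}
Suppose that $N_{r,n}$, $r=1,2$, converge weakly in probability to non-random probability measures $N_r$ with Stieltjes transforms $f_r$. Then $N_n$ converges weakly in probability to a non-random probability measure $N$. Its Stieltjes transform $f$, together with two functions $\Delta_1,\Delta_2$ analytic in $\C\setminus\R$, satisfies
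\begin{equation}\label{sys}
f=f_1\Big(z-\frac{\Delta_2}{f}\Big),\qquad
f=f_2\Big(z-\frac{\Delta_1}{f}\Big),\qquad
f=\frac{1-\Delta_1-\Delta_2}{-z},
\end{equation}
and for every $c>0$
\begin{equation}\label{decay}
\Delta_{1,2}(z)\to0\quad\text{as }|y|\to\infty,\ \ |\re z|\le c|y| .
\end{equation}
At each non-real $z$ this is the only solution of \eqref{sys} with $\im f\cdot\im z>0$.
\end{theorem}

\begin{remark}{\rm
This contains the main theorem of \cite{PV}, Theorem 2.1 there. That theorem assumes in addition that $A_n$ and $B_n$ are independent and that $\sup_n\E\int|\lambda|N_{r,n}(d\lambda)<\infty$ for one value of $r$, and it asserts uniqueness in a smaller class. The sectors in \eqref{decay} are discussed in Section 5. That the moment condition can be dropped is not itself new: it follows from the bounded case by truncation and the results of \cite{BV}.
}\end{remark}

\begin{remark}{\rm
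System \eqref{sys} is invariant under complex conjugation of $z,f,\Delta_1,\Delta_2$, so it suffices to treat $z\in\C_+$. The substitution $\omega_1=z-\Delta_2/f$, $\omega_2=z-\Delta_1/f$ turns it into the equivalent system
\begin{equation}\label{om}
f=f_1(\omega_1)=f_2(\omega_2),\qquad(\omega_1+\omega_2-z)f+1=0,
\end{equation}
and then $\Delta_r=1+\omega_rf$. We work with \eqref{om} from now on.
}\end{remark}

\section{Approximate Equations for non-Random $A_n$ and $B_n$}

The main step is to show that \eqref{om} holds approximately for finite $n$.

\begin{theorem}\label{t:appr}
Let $A_n$ and $B_n$ be non-random, diagonal and of norm at most $T$. There are random functions $\omega_{r,n}$ and $\sigma_{r,n}\ge0$ on $\C_+$, $r=1,2$, such that $\omega_{r,n}$ is analytic, $\im\omega_{r,n}(z)\ge y$, and
\begin{gather}
|g_n-f_{r,n}(\omega_{r,n})|\le\frac{\sigma_{r,n}}{y^2},\qquad
|(\omega_{1,n}+\omega_{2,n}-z)g_n+1|\le\frac{\sigma_{1,n}+\sigma_{2,n}}{y},\label{appr}\\
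\E\,\sigma_{r,n}^2\le\frac{16\,(2T+|z|)^8}{n\,y^6}.\label{sig}
\end{gather}
\end{theorem}

We need three facts of linear algebra.

\begin{proposition}\label{p:la}
Let $M$ be a Hermitian $n\times n$ matrix, $z\in\C_+$, and $G=(M-z)^{-1}$.
\begin{enumerate}
\item[(i)] $\|G\|\le1/y$, and $\im v^*Gv=y\|Gv\|^2$ for every vector $v$.
\item[(ii)] If $M=\begin{pmatrix}M'&X\\X^*&M''\end{pmatrix}$, then the upper left block of $G$ is the inverse of $M'-z-X(M''-z)^{-1}X^*$.
\item[(iii)] A Hermitian perturbation of $M$ of rank $k$ changes the distribution function of its NCM by at most $k/n$ at every point.
\end{enumerate}
\end{proposition}

Here (i) follows from the spectral theorem, (ii) is Schur's formula, and (iii) follows from the min-max principle (see \cite[Theorem A.43]{BS}).

The next lemma is the heart of the proof.

\begin{lemma}\label{l:key}
Let $A=\diag(a_1,\dots,a_n)$ be real and non-random. Let $Y$ be a random Hermitian matrix whose law is invariant under conjugation by real orthogonal matrices, and let $\|A\|,\|Y\|\le T$. For $z\in\C_+$ put $G=(A+Y-z)^{-1}$ and
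\[
w_i=a_i-\frac1{G_{ii}},\qquad\omega=\frac1n\sum_iw_i,\qquad
\sigma^2=\frac1n\sum_i|w_i-\omega|^2 .
\]
Then $\im w_i\ge y$ for all $i$, and $\E\,\sigma^2\le16(2T+|z|)^8/(ny^6)$.
\end{lemma}

\noindent\textit{Proof.} Put $\kappa=(2T+|z|)^2/y$. For a unit vector $v$ we have $\|Gv\|\ge(2T+|z|)^{-1}$, so Proposition \ref{p:la}(i) gives $|v^*Gv|\ge1/\kappa$. Hence every principal submatrix of $G$ has an inverse of norm at most $\kappa$. The same identity gives $\im G_{ii}\ge y|G_{ii}|^2$, that is, $\im w_i\ge y$.

Fix $i\ne j$ and list these two coordinates first. Write
\[
A=\begin{pmatrix}A'&0\\0&A''\end{pmatrix},\qquad
Y=\begin{pmatrix}Y'&X\\X^*&Y''\end{pmatrix},
\]
where $A'=\diag(a_i,a_j)$, and let $\Gamma$ be the corresponding $2\times2$ block of $G$. By Schur's formula,
\[
\Sigma:=A'-\Gamma^{-1}=z-Y'+X(A''+Y''-z)^{-1}X^* .
\]
We make two observations about $\Sigma$.

First, its law is rotation invariant. Let $R=2^{-1/2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}$. Conjugation of $Y$ by $R\oplus I_{n-2}$ preserves the law of $Y$ and replaces $(Y',X,Y'')$ by $(R^*Y'R,R^*X,Y'')$. It therefore replaces $\Sigma$ by $R^*\Sigma R$. Since $(R^*\Sigma R)_{11}-(R^*\Sigma R)_{22}=\Sigma_{12}+\Sigma_{21}$, we obtain
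\begin{equation}\label{rot}
\E|\Sigma_{11}-\Sigma_{22}|^2=\E|\Sigma_{12}+\Sigma_{21}|^2 .
\end{equation}

Second, $\Sigma$ is close to $\diag(w_i,w_j)$. With $D=\diag(G_{ii},G_{jj})$,
\[
\Sigma-\diag(w_i,w_j)=D^{-1}-\Gamma^{-1}=D^{-1}(\Gamma-D)\Gamma^{-1}.
\]
The norm of this matrix is at most $\kappa^2\varepsilon_{ij}$, where $\varepsilon_{ij}^2=|G_{ij}|^2+|G_{ji}|^2$. Thus
\[
|w_i-w_j|\le|\Sigma_{11}-\Sigma_{22}|+2\kappa^2\varepsilon_{ij},\qquad
|\Sigma_{12}+\Sigma_{21}|\le2\kappa^2\varepsilon_{ij}.
\]

Together with \eqref{rot}, these inequalities give $\E|w_i-w_j|^2\le16\kappa^4\,\E\varepsilon_{ij}^2$. Finally, $\sum_{i\ne j}\varepsilon_{ij}^2\le2\Tr GG^*\le2n/y^2$, so
\[
\E\,\sigma^2=\frac1{2n^2}\sum_{i\ne j}\E|w_i-w_j|^2\le\frac{16\kappa^4}{ny^2}.\qquad\blacksquare
\]

\medskip
\noindent\textit{Proof of Theorem \ref{t:appr}.} The matrix $W=U_nV_n^*$ is Haar distributed, and
\[
V_nH_nV_n^*=A_n+W^*B_nW,\qquad U_nH_nU_n^*=B_n+WA_nW^* .
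\]
Lemma \ref{l:key} applies to both sums. Let $(\omega_{1,n},\sigma_{1,n})$ and $(\omega_{2,n},\sigma_{2,n})$ be the resulting pairs $(\omega,\sigma)$. Then $\omega_{r,n}$ is analytic, $\im\omega_{r,n}\ge y$, and \eqref{sig} holds.

In the notation of the lemma $G_{ii}=(a_i-w_i)^{-1}$, whence
\[
G_{ii}-\frac1{a_i-\omega}=\frac{(w_i-\omega)G_{ii}}{a_i-\omega},\qquad
a_iG_{ii}-1-\omega G_{ii}=(w_i-\omega)G_{ii}.
\]
Average these identities over $i$, using $|G_{ii}|\le1/y$, $|a_i-\omega|\ge y$ and $n^{-1}\sum_i|w_i-\omega|\le\sigma$. The first yields the first bound in \eqref{appr}. The second yields
\[
\big|n^{-1}\Tr H_{r,n}(H_n-z)^{-1}-1-\omega_{r,n}g_n\big|\le\sigma_{r,n}/y,\qquad r=1,2 .
\]
The two normalized traces here add up to $n^{-1}\Tr H_n(H_n-z)^{-1}=1+zg_n$, which gives the second bound in \eqref{appr}. $\blacksquare$

\medskip
We turn to the exact equations, following \cite{BB}.

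\begin{proposition}\label{p:uniq}
For each $z\in\C_+$, system \eqref{om} has at most one solution $(f,\omega_1,\omega_2)$ with $\im f>0$.
\end{proposition}

\noindent\textit{Proof.} Since $\im f_r(w)$ has the sign of $\im w$, both $\omega_r$ lie in $\C_+$. By Proposition \ref{p:st}(i), the function $h_r(w)=-1/f_r(w)-w$ is analytic in $\C_+$ and $\im h_r\ge0$. The system gives $\omega_2=z+h_1(\omega_1)$ and $\omega_1=z+h_2(\omega_2)$. So $\omega_1$ is a fixed point of the analytic map
\[
w\mapsto z+h_2(z+h_1(w))
\]
of $\C_+$ into itself. This map takes values in $\{\im w\ge y\}$, so it is not the identity. By the Schwarz lemma it has at most one fixed point. Finally, $\omega_1$ determines $\omega_2$ and $f$. $\blacksquare$

\section{Convergence in Probability}

In this section we prove all of Theorem \ref{t:main} except \eqref{decay}. By the invariance of the Haar measure, the conditional law of $H_n$ given $(A_n,B_n)$ does not change if $A_n$ and $B_n$ are replaced by the diagonal matrices of their ordered eigenvalues. So we assume that they are diagonal.

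For $T>0$, let $N_n^T$ be the NCM of the matrix \eqref{H} after the eigenvalues of $A_n$ and $B_n$ outside $[-T,T]$ have been replaced by $0$. Put
\[
\tau_n(T)=N_{1,n}(\{|\lambda|>T\})+N_{2,n}(\{|\lambda|>T\}).
\]
The replacement changes $H_n$ by a matrix of rank at most $n\tau_n(T)$. By Proposition \ref{p:la}(iii),
\begin{equation}\label{rank}
\sup_\lambda\big|N_n((-\infty,\lambda])-N_n^T((-\infty,\lambda])\big|\le\tau_n(T).
\end{equation}
Since $N_n^T$ is supported in $[-2T,2T]$, it follows that
\begin{equation}\label{tight}
N_n(\{|\lambda|>2T\})\le2\tau_n(T).
\end{equation}

Let $Z=\{i(1+1/k):k\ge1\}$, a countable set with an accumulation point in $\C_+$. The functions $\omega_{r,n},\sigma_{r,n}$ were defined by explicit formulas, and \eqref{appr} holds for every realization of the matrices. The following lemma is therefore deterministic.

\begin{lemma}\label{l:lim}
Fix a realization of the matrices. Suppose that, along a subsequence, $N_{r,n}\to N_r$ weakly and $\sigma_{r,n}(z)\to0$ for $r=1,2$ and all $z\in Z$. Then along this subsequence $N_n$ converges weakly to a probability measure $N$ that depends only on $N_1$ and $N_2$. Its Stieltjes transform $f$ satisfies \eqref{om} on $\C_+$, with analytic functions $\omega_r$ such that $\im\omega_r(z)\ge y$.
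\end{lemma}

\noindent\textit{Proof.} Let $n$ run through the subsequence. The measures $N_{r,n}$ are tight, so $\sup_n\tau_n(T)\to0$ as $T\to\infty$. By \eqref{tight}, the measures $N_n$ are tight too. Pass to any further subsequence along which they converge to a probability measure $N$, and let $f$ be its Stieltjes transform.

For $z\in Z$, \eqref{appr} gives $f_{r,n}(\omega_{r,n}(z))\to f(z)\ne0$. On the other hand,
\[
|f_{r,n}(w)|\le\frac1{|w|-T}+\tau_n(T)\qquad\text{if }|w|>T,\ \im w\ge1 .
\]
Choosing $T$ with $\sup_n\tau_n(T)<|f(z)|/2$, we see that the sequence $\omega_{r,n}(z)$ is bounded.

The analytic functions $1/\omega_{r,n}$ are bounded by $1/y$. By Montel's theorem we may assume that they converge uniformly on compact subsets of $\C_+$. Their limits do not vanish on $Z$, so by Hurwitz's theorem they vanish nowhere. Thus $\omega_{r,n}$ converges to an analytic function $\omega_r$ with $\im\omega_r\ge y$.

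By Proposition \ref{p:st}(iii) we may now let $n\to\infty$ in \eqref{appr}. This gives \eqref{om} on $Z$, and hence on $\C_+$ by analyticity. By Proposition \ref{p:uniq}, $f$ and therefore $N$ are determined by $N_1$ and $N_2$. So the tight sequence $N_n$ has only one limit point. $\blacksquare$

\medskip
\noindent\textit{Proof of Theorem \ref{t:main}.} The convergence of $N_{r,n}$ implies that $\tau_n(n^{1/10})\to0$ in probability. Truncation at $T=n^{1/10}$ therefore preserves the hypothesis, and by \eqref{rank} it does not affect the conclusion. So we may assume that $\|A_n\|,\|B_n\|\le n^{1/10}$. Applying \eqref{sig} conditionally on $(A_n,B_n)$, we find that
\[
\E\,\sigma_{r,n}^2(z)=O(n^{-1/5})\qquad\text{for each }z\in\C_+ .
\]
As $Z$ is countable, every subsequence contains a further subsequence along which the hypotheses of Lemma \ref{l:lim} hold with probability 1. Along it, $N_n$ converges with probability 1 to the non-random measure $N$ of that lemma. Hence $N_n\to N$ weakly in probability.

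The lemma also supplies an analytic solution of \eqref{om}, and so of \eqref{sys}, with $\Delta_r=1+\omega_rf$. Uniqueness is Proposition \ref{p:uniq}. Condition \eqref{decay} is verified in item (i) of the next section. $\blacksquare$

\section{Properties of the Solution}

We record how $\Delta_1$ and $\Delta_2$ behave at infinity.

\medskip
(i) \textit{Condition \eqref{decay} holds.}

\medskip
\noindent\textit{Proof.} Let $y\to\infty$ with $|\re z|\le cy$. Since $f=f_r(\omega_r)$,
\[
zf+\frac z{\omega_r}=\int\Big(\frac z{\lambda-\omega_r}+\frac z{\omega_r}\Big)N_r(d\lambda)
=\int\frac{z\lambda}{(\lambda-\omega_r)\,\omega_r}\,N_r(d\lambda).
\]
As $\im\omega_r\ge y$, the modulus of the integrand is at most $2|z|/y$, and also at most $|z||\lambda|/y^2$. By dominated convergence the integral tends to $0$. Since $zf\to-1$, we get $z/\omega_r\to1$, and so $\Delta_r=1+(\omega_r/z)\,zf\to0$. $\blacksquare$

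\medskip
(ii) \textit{If $N_r$ has a finite first absolute moment, then $\Delta_r\to0$ uniformly in $\re z$.}

\medskip
\noindent\textit{Proof.} We have $\Delta_r=\int\lambda(\lambda-\omega_r)^{-1}N_r(d\lambda)$, so $|\Delta_r|\le y^{-1}\int|\lambda|N_r(d\lambda)$ on $\C_+$. $\blacksquare$

\medskip
Under the hypotheses of \cite{PV}, uniformity in $\re z$ can fail for the other function. Take $A_n=0$ and $N_2=\sum_{k\ge1}2^{-k}\delta_{8^k}$. Then $\Delta_1=0$, $\omega_2=z$, and $\im\Delta_2(8^k+2^ki)\ge2^k$. So the condition ``$\Delta_{1,2}\to0$ as $\im z\to\infty$'' of \cite{PV} has to be read in sectors, which is how it is used there.

\section{Discussion}

1. The distribution of $U_n$ and $V_n$ entered the estimates only through \eqref{rot}. A real rotation belongs to both groups, which is why the orthogonal case costs nothing extra. No fluctuation bound was needed because $\omega_{1,n}$ and $\omega_{2,n}$ were allowed to be random. That the limit is non-random is a consequence of uniqueness. Also, $\im\omega_{r,n}\ge y$ holds exactly, so there was no need to restrict the argument to large $y$.

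\medskip
2. For non-random $A_n$ and $B_n$ the convergence holds with probability 1. This is Theorem 3.1 of \cite{PV}, where bounded fourth moments are assumed. It is not needed above, but it follows from Theorem \ref{t:main}, without that assumption, by a standard martingale argument (compare the use of low rank perturbations in \cite{Ch}).

Indeed, the law of $g_n$ is unchanged if we take $V_n=I$. Reveal the columns of $U_n$ one at a time. Let $u,u'$ be two possible values of a column, given the preceding ones. Some element $Q$ of the group maps $u$ to $u'$ and is the identity on $\{u,u'\}^\perp$. Left multiplication by $Q$ fixes the preceding columns and carries one conditional law of $U_n$ to the other. It changes $H_n$ by a matrix of rank at most $4$. So it changes the resolvent by a matrix of rank at most $4$ and norm at most $2/y$, and it changes $g_n$ by at most $8/(ny)$. Azuma's inequality, applied to the real and imaginary parts, gives
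\[
\mathbf P\{|g_n(z)-\E g_n(z)|>\varepsilon\}\le4\exp(-ny^2\varepsilon^2/256).
\]
By Theorem \ref{t:main}, $\E g_n\to f$. The Borel--Cantelli lemma then shows that $g_n\to f$ on $Z$ with probability 1. Since the measures $N_n$ are tight by \eqref{tight}, this implies that $N_n\to N$ with probability 1.

\medskip
3. The method gives less quantitative information than the longer ones. For bounded matrices the errors in \eqref{appr} are bounded only to order $n^{-1/2}$. We do not recover the auxiliary $O(n^{-2})$ variance bound of \cite{PV} or the local laws of \cite{Ka,BES}. The law of addition itself requires none of these.

\end{document}
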